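\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}

\begin{document}

\begin{center}
{\Large\bf Ground States of Non-commutative M2-branes}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript

\vspace{1cm}
{\bf Abstract}
\end{center}

\begin{quotation}\small
The non-commutative couplings of coincident M2-branes suggest that they can expand into an M5-brane or a Kaluza-Klein monopole. We obtain both kinds of configuration by minimizing the classical ABJM potential in a constant four-form flux, at finite $N$ and without assuming supersymmetry or an ansatz. A sharp isoperimetric inequality for the three-bracket shows that, in an explicit set of backgrounds independent of $N$, the unique ground state is a single fuzzy three-ellipsoid. For a general self-dual flux with isotropic back-reaction we write the potential as a sum of squares and show that it has expanded zeros for exactly two fluxes. One is the known supersymmetric flux. The other is SU(3) invariant, and its vacua are sums of fuzzy $CP^2$'s, which we interpret as expanded monopoles. In a suitable tidal field the fuzzy $CP^2$ has negative energy and is locally stable for all $N$. When it contains all the branes, it is the unique ground state near the threshold of polarization.
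\end{quotation}

\section{Introduction and Summary}

Coincident branes in a background flux can lower their energy by expanding into a brane of higher dimension \cite{Myers,TvR}. For M2-branes this dielectric effect was first described from the side of the resulting M5-brane \cite{Bena}. Lozano \cite{Lozano} proposed a description in terms of $N$ M2-branes delocalized along a Killing direction $\hat k$. Her action contains the couplings $i_\Phi i_\Phi i_{\hat k}\hat{\tilde C}$ and $(i_\Phi i_\Phi)^2i_{\hat k}\hat N^{(8)}$, which she read as evidence for expansions into a wrapped M5-brane and into a Kaluza-Klein monopole. The configurations themselves were not constructed, and the case of branes moving in all eight transverse directions was left open.

Such branes are now described by the ABJM theory \cite{ABJM,BL}, whose couplings to background forms were obtained in \cite{LR,KKNT,AS}. One flux preserves ${\cal N}=6$ supersymmetry \cite{HLLLP,GRVV}. Its potential is a sum of squares, with zeros given by the fuzzy three-spheres of \cite{Terashima,GRVV} (see also \cite{KK,NPR}). These are all degenerate with the unexpanded configuration. Deformations with less supersymmetry were built in \cite{GRVV,KKT}, and a three-sphere solution in a six-form background was found in \cite{Ganjali}. A monopole interpretation of certain BPS funnels, unrelated to the configurations below, was proposed in \cite{Huang}. For three hermitian matrices, Phan has recently classified the local minima of the polarized IKKT action \cite{Phan}, again a supersymmetric model. We know of no earlier result that identifies an expanded ground state of $N$ M2-branes in a non-supersymmetric background among all matrix configurations.

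In this paper we give such results. Section 2 recalls the potential. It depends on a traceless hermitian flux matrix $\psi$ and a mass matrix $m^2$, whose trace is fixed by the back-reaction and whose traceless part is a tidal field. In section 3 we describe the relevant configurations and show that they are rigid.

In section 4 we prove a sharp isoperimetric inequality for two complex $N\times N$ matrices. It implies that the unique ground state is a single expanded M5-brane, with an energy that we compute exactly, under an explicit condition on $\psi$ and $m^2$ that does not involve $N$. This settles in particular all the SO(4)$\times$SO(4) invariant backgrounds.

In section 5 we turn off the tidal field and let the flux be arbitrary. We show that the potential is non-negative, and that it has expanded zeros only for
\begin{equation}\label{two}
\psi\propto{\rm diag}(1,1,-1,-1)\qquad{\rm or}\qquad\psi\propto{\rm diag}(1,1,1,-3)\,.
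\end{equation}
The zeros for the second flux are sums of fuzzy $CP^2$'s. In section 6 we show that a tidal field gives the fuzzy $CP^2$ a negative energy, that it is then locally stable for every $N$, and that near the threshold the ground state is made of such blocks. Section 7 relates these configurations to the couplings of \cite{Lozano}.

All our statements concern the classical potential in the decoupling limit. They do not include quantum or higher derivative corrections.

\section{The non-abelian action}

We first recall what we need from \cite{ABJM,BL,LR}. The transverse coordinates of $N$ M2-branes on $C^4/Z_k$ are four complex $N\times N$ matrices $Z^A$, on which U($N$)$\times$U($N$) acts from the left and from the right. We write $\bar Z_A=(Z^A)^\dagger$, $\ip XY={\rm Re}\Tr X^\dagger Y$ and $|X|^2=\ip XX$. Repeated indices are not summed. Define $P_A=Z^A\bar Z_A$, $Q_A=\bar Z_AZ^A$ and
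\begin{equation}
K^{AB}_C=Z^A\bar Z_CZ^B-Z^B\bar Z_CZ^A\,,\qquad T^{AB}=K^{AB}_B\,,\qquad M^A=\sum_BT^{AB}\,.
\end{equation}
After rescaling the fields, and up to an overall factor $k/2\pi$, the ABJM potential is
\begin{equation}\label{V6}
V_6=\frac23\sum_{A,B,C}|K^{AB}_C|^2-\frac13\sum_A|M^A|^2\,.
\end{equation}

A constant self-dual transverse flux is specified, for $k>2$, by a traceless hermitian $4\times4$ matrix $\psi$. It couples to $\Tr(\bar Z_AM^B)$, see eqs.\ (40) and (46) of \cite{LR}. In a basis where $\psi$ is diagonal the full potential reads
\begin{equation}\label{V}
V=V_6-2\sum_{A<B}(\psi_A+\psi_B)\,w_{AB}+\sum_{A,B}\ip{Z^A}{(m^2)^A{}_BZ^B}\,,
\end{equation}
where the dipole moments are
\begin{equation}
w_{AB}=\ip{Z^A}{T^{AB}}=\Tr(Q_AQ_B-P_AP_B)=w_{BA}\,.
\end{equation}
The normalization is such that $\psi=\mu\,{\rm diag}(1,1,-1,-1)$, $m^2=\mu^2$ is the supersymmetric theory of \cite{HLLLP,GRVV}. The exchange $Z^A\to\bar Z_A$ reverses the sign of $\psi$.

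The mass term comes from the back-reaction of the flux. The warp factor and the electric potential obey Poisson equations sourced by the square of the flux, eqs.\ (65) and (69) of \cite{LR}. Their isotropic solution gives $m^2=\frac14\Tr\psi^2$ times the identity. Adding harmonic quadratic polynomials changes the traceless part of $m^2$, which we call the tidal field. The only constraint is therefore\footnote{The analogous sum rule for D3-branes is discussed in \cite{BGKNP}.}
\begin{equation}\label{sumrule}
\Tr m^2=\Tr\psi^2\,.
\end{equation}
When $m^2$ is diagonal we denote its entries by $m_A^2$. By a ground state we mean an absolute minimum of (\ref{V}), and uniqueness is meant up to gauge transformations.

There are many ways of writing $V_6$ in terms of squares. For distinct $A,B,C$ one has
\begin{equation}\label{fund}
\ip{T^{AB}}{T^{AC}}+|K^{BC}_A|^2={\rm Re}\Tr\left(P_AP_BP_C+Q_AQ_BQ_C-2Z^A\bar Z_BZ^C\bar Z_AZ^B\bar Z_C\right),
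\end{equation}
because $\Tr(P_BZ^AQ_C\bar Z_A)$ and $\Tr(P_CZ^AQ_B\bar Z_A)$ cancel between the two terms on the left. By cyclicity and hermitian conjugation, the right hand side is totally symmetric in $A,B,C$. Now take any real numbers $g_{A;BC}=g_{A;CB}$ with
\begin{equation}\label{gsum}
g_{A;BC}+g_{B;CA}+g_{C;AB}=-1\,.
\end{equation}
Then
\begin{equation}\label{master}
V_6=\sum_{A\ne B}|T^{AB}|^2+2\sum_A\sum_{\substack{B<C\\ B,C\neq A}}\Big(g_{A;BC}\ip{T^{AB}}{T^{AC}}+(1+g_{A;BC})|K^{BC}_A|^2\Big)\,.
\end{equation}
For $g=-1/3$ this is just (\ref{V6}) expanded, and by (\ref{fund}) it does not depend on the choice of $g$. The familiar splitting into D and F terms \cite{BKKS} is a case with $g=\pm1$. Our method will be to adapt $g$ to the background.

\section{Non-abelian configurations}

The configurations that we will meet are built from $d=2$ or $d=3$ matrices obeying
\begin{equation}\label{alg}
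G^a\bar G_cG^b-G^b\bar G_cG^a=\delta^b_cG^a-\delta^a_cG^b\,,\qquad a,b,c=1,\dots,d\,.
\end{equation}
Let $S^n$ be the $n$-th symmetric representation of U($d$). The $d$ creation operators $S^{n-1}\to S^n$ solve (\ref{alg}), and we call this solution the block $n$. It has
\begin{equation}\label{kappa}
\Tr\bar G_aG^b=\kappa\,\delta_a^b\,,\qquad\kappa=\frac nd\dim S^n=\begin{cases}n(n+1)/2&d=2\,,\\ n(n+1)(n+2)/6&d=3\,.\end{cases}
\end{equation}
For $d=2$ these are the matrices of \cite{Terashima,GRVV}. For $d=3$ they give the standard oscillator construction of the fuzzy $CP^2$ \cite{ABIY}. The number $\kappa$ is additive under direct sums.

{\it Every solution of (\ref{alg}) is gauge equivalent to a direct sum of blocks, completed with zero rows and columns. Every solution of the linearized equations is an infinitesimal gauge transformation.} The first statement is known for $d=2$ \cite{GRVV}, but we give an argument that covers both cases.

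Regard $G^a$ as a map from ${\cal H}_R$ to ${\cal H}_L$. Let $\cJ^a_c$ act as $G^a\bar G_c$ on ${\cal H}_L$ and as $\bar G_cG^a-\delta^a_c$ on ${\cal H}_R$. Equation (\ref{alg}) and its adjoint become
\begin{equation}\label{vec}
[\cJ^a_c,G^b]=\delta^b_cG^a\,,\qquad[\cJ^a_c,\bar G_b]=-\delta^a_b\bar G_c\,.
\end{equation}
It follows that the $\cJ^a_c$ generate a unitary representation of $u(d)$. Let $e\in{\cal H}_L$ be a highest weight vector with weight $(\lambda_1,\dots,\lambda_d)$. Here $\lambda_1\ge0$, since $G^1\bar G_1\geq0$. For $b>1$ the vector $y=\bar G_be$ satisfies $G^1y=\cJ^1_be=0$, so $\cJ^1_1y=-y$. On the other hand (\ref{vec}) gives $\cJ_1^1y=\lambda_1y$. Hence $y=0$ and $\lambda_b=0$, and ${\cal H}_L$ is a sum of representations $S^n$.

Stack the $G^a$ into a $dN\times N$ matrix $\cG$. The entries of $\cG\cG^\dagger$ are the generators on ${\cal H}_L$, so they agree with those of the corresponding sum of blocks. Since $\cG\cG^\dagger$ determines $\cG$ up to a unitary acting on the right, the first statement follows.

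A solution $\delta G$ of the linearized equations deforms the representation to first order. Representations of $su(d)$ are infinitesimally rigid (Whitehead's lemma). After a gauge transformation we therefore have $\delta\cJ^a_b=\delta^a_b\,\xi$, with $\xi$ commuting with $su(d)$, and by (\ref{vec}) $\delta G^a$ is an $su(d)$ vector. On ${\cal H}_L$ the operator $\xi=\delta G^2\bar G_2+G^2\delta\bar G_2$ vanishes between highest weight vectors, because $\bar G_2$ annihilates them. So $\xi=0$ on ${\cal H}_L$, that is,
\begin{equation}\label{lin}
\delta\cG\,\cG^\dagger+\cG\,\delta\cG^\dagger=0\,.
\end{equation}
Thus $\delta\cG$ maps $(\ker\cG)^\perp$ into the range of $\cG$. A vector $y\in\ker\cG$ is a singlet, so $\delta G^ay$ lies in the blocks with $n=1$, and by Schur's lemma it equals $G^ay'$ for some $y'$. Therefore $\delta\cG=\cG X$. By (\ref{lin}), $X+X^\dagger$ vanishes between vectors of $(\ker\cG)^\perp$. As the component of $X$ with values in $\ker\cG$ is arbitrary, $X$ can be taken antihermitian. This proves the second statement.

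Finally, consider $Z^A=\sum_aR^A{}_aG^a$ with $R$ a numerical $4\times d$ matrix. By (\ref{alg}) and (\ref{kappa}),
\begin{equation}\label{red}
V=\kappa\,\cV(R)\,,
\end{equation}
where $\cV$ is the same function for every sum of blocks. Stationary points of $\cV$ are stationary points of $V$. Indeed, by cyclicity, each term in the first variation of $V$ is the inner product of $\delta Z$ with an element of the span of the $G^a$, since this span is closed under the bracket.

\section{M2-branes expanding into an M5-brane}

\subsection{The isoperimetric inequality}

The dipole moment $w_{12}$ measures the volume enclosed by the expanded brane. It is bounded as follows. {\it Any two complex $N\times N$ matrices satisfy
\begin{equation}\label{iso}
|w_{12}|^3\le\kappa_N\,|T^{12}|^2\,|T^{21}|^2\,,\qquad\kappa_N=\frac{N(N-1)}2\,.
\end{equation}
Equality holds with $w_{12}>0$ exactly when, in some gauge, $Z^a=\sqrt{x_a}\,G^a$ with $x_1,x_2>0$ and $G$ the single $d=2$ block $n=N-1$.}

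Choose the gauge $Z^2={\rm diag}(\sqrt{u_i})$ with $u_1\ge\dots\ge u_N\ge0$, and put $\rho_{ij}=|Z^1_{ij}|^2$. Then
\begin{equation}
T^{12}_{ij}=(u_j-u_i)Z^1_{ij}\,,\qquad T^{21}_{ii}=\sqrt{u_i}\,\beta_i\,,\qquad\beta_i=\sum_j(\rho_{ji}-\rho_{ij})\,.
\end{equation}
For $r=1,\dots,N-1$ define
\begin{equation}
\alpha_r=u_r-u_{r+1}\ge0\,,\qquad D_r=\sum_{i\le r}\beta_i=\sum_{i\le r<j}(\rho_{ji}-\rho_{ij})\,.
\end{equation}
Since $\sum_i\beta_i=0$, summation by parts gives $w_{12}=\sum_iu_i\beta_i=\sum_r\alpha_rD_r$. For $i<j$ we have $(u_i-u_j)^2\ge\sum_{i\le r<j}\alpha_r^2$. Hence
\begin{align}
|T^{12}|^2&\ge\sum_r\alpha_r^2\sum_{i\le r<j}(\rho_{ij}+\rho_{ji})\ge\sum_r\alpha_r^2|D_r|\,,\\
|T^{21}|^2&\ge\sum_iu_i\beta_i^2=u_N\sum_i\beta_i^2+\sum_r\alpha_r\sum_{i\le r}\beta_i^2\ge\sum_r\frac{\alpha_rD_r^2}r\,,\label{second}
\end{align}
where the last step is the Cauchy-Schwarz inequality. H\"older's inequality now gives
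\begin{equation}
\Big(\sum_r\alpha_r|D_r|\Big)^3\le\Big(\sum_r\alpha_r^2|D_r|\Big)\Big(\sum_r\frac{\alpha_rD_r^2}r\Big)\Big(\sum_rr\Big)\,,
\end{equation}
which proves (\ref{iso}).

Suppose that equality holds with $w_{12}>0$. The three sequences in H\"older's inequality are then proportional, which forces $D_r=x_1r$ for some $x_1>0$. Equality in (\ref{second}) requires that $u_N=0$ and that $T^{21}$ be diagonal. So $T^{21}=x_1Z^2$. Exchanging the roles of the two matrices gives $T^{12}=x_2Z^1$ with $x_2>0$. Thus $Z^a/\sqrt{x_a}$ solves (\ref{alg}), and
\begin{equation}\label{values}
w_{12}=\kappa x_1x_2\,,\qquad|T^{12}|^2=\kappa x_1x_2^2\,,\qquad|T^{21}|^2=\kappa x_1^2x_2\,.
\end{equation}
Equality therefore means $\kappa=\kappa_N$. For blocks with $\sum(n+1)\le N$ this happens only for the single block $n=N-1$.

\subsection{The ground state}

Let $\psi$ and $m^2$ be diagonal, with $m_1,m_2\ge0$, and assume that
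\begin{equation}\label{thr}
f\equiv\psi_1+\psi_2>m_1+m_2\,.
\end{equation}
Define $\eta>0$, $x_1$ and $x_2$ by
\begin{equation}\label{eta}
x_1=\eta+\sqrt{\eta^2+m_2^2}\,,\qquad x_2=\eta+\sqrt{\eta^2+m_1^2}\,,\qquad x_1+x_2=f+\eta\,.
\end{equation}
By (\ref{thr}) and monotonicity there is exactly one solution. We also require the other two directions to be heavy enough, in the following sense. There should exist real $h_3,h_4$ with $h_3+h_4=f$, and $\ell$ with $0<\ell\le\min(m_1^2/x_2^2,\,m_2^2/x_1^2)$, such that for $j=3,4$
\begin{equation}\label{heavy}
m_j^2>h_j^2+\frac{\sigma_j^2}{4\ell(1-\ell)}+\frac{\tau^2}{4(1-\ell)}\,,
\end{equation}
where
\begin{equation}
\sigma_j=f+2\psi_j+\ell(f+\eta-2h_j)\,,\qquad\tau=\psi_1-\psi_2+\ell(x_2-x_1)\,.
\end{equation}
If $\psi_3=\psi_4$ we also allow $\ell=0$. Then $\sigma_j=0$ and the middle term is omitted.

{\it Under these conditions, for every $N\ge2$, the unique ground state of (\ref{V}) is
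\begin{equation}\label{M5}
Z^1=\sqrt{x_1}\,G^1\,,\qquad Z^2=\sqrt{x_2}\,G^2\,,\qquad Z^3=Z^4=0\,,
\end{equation}
with $G$ the block $n=N-1$. Its energy is}
\begin{equation}\label{E5}
V_{\rm min}=-N(N-1)\,\eta\,x_1x_2\,.
\end{equation}

To prove this, group the indices into the pairs $\{1,2\}$ and $\{3,4\}$. Let $A'$ be the partner of $A$, let $B<B'$ be the other pair, and put $T^A_\pm=T^{AB}\pm T^{AB'}$. The choice $g_{A;A'B}=g_{A;A'B'}=-\ell$, $g_{A;BB'}=2\ell-1$ obeys (\ref{gsum}). For $0\le\ell\le1$ we can drop the terms $|K|^2$ in (\ref{master}), so that
\begin{equation}\label{ell}
V_6\ge\sum_A\Big(|T^{AA'}|^2-2\ell\ip{T^{AA'}}{T^A_+}+\ell|T^A_+|^2+(1-\ell)|T^A_-|^2\Big)\,.
\end{equation}
Let $E_1=T^{12}-x_2Z^1$ and $E_2=T^{21}-x_1Z^2$. From (\ref{eta}) we have $m_1^2=x_2(x_2-2\eta)$ and $m_2^2=x_1(x_1-2\eta)$. This gives
\begin{align}\label{sector}
&|T^{12}|^2+|T^{21}|^2-2fw_{12}+m_1^2|Z^1|^2+m_2^2|Z^2|^2=\frac{m_1^2}{x_2^2}|E_1|^2+\frac{m_2^2}{x_1^2}|E_2|^2+2\eta I\,,\nonumber\\
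&I\equiv\frac{|T^{12}|^2}{x_2}+\frac{|T^{21}|^2}{x_1}-3w_{12}\,.
\end{align}
By the restriction on $\ell$,
\begin{equation}
\frac{m_1^2}{x_2^2}|E_1|^2-2\ell\ip{T^{12}}{T^1_+}+\ell|T^1_+|^2\ge\ell\,|E_1-T^1_+|^2-2\ell x_2(w_{13}+w_{14})\,,
\end{equation}
and the same holds with $1\leftrightarrow2$.

The remaining dipole moments can be written as
\[
w_{1j}=\tfrac12\ip{Z^j}{T^j_++T^j_-}\,,\quad w_{2j}=\tfrac12\ip{Z^j}{T^j_+-T^j_-}\,,\quad fw_{34}=\sum_{j=3,4}h_j\ip{Z^j}{T^{jj'}}\,.
\]
Collecting terms we obtain $V\ge2\eta I+V_{(3)}+V_{(4)}$, with
\begin{align}
V_{(j)}={}&|T^{jj'}-\ell T^j_+|^2+\ell(1-\ell)|T^j_+|^2+(1-\ell)|T^j_-|^2+m_j^2|Z^j|^2\nonumber\\
&+\ip{Z^j}{2h_j(T^{jj'}-\ell T_+^j)-\sigma_jT^j_+-\tau T^j_-}\,.
\end{align}
Completing the three squares and using (\ref{heavy}) shows that $V_{(j)}>0$ unless $Z^j=0$. Next, the inequality between the arithmetic and geometric means, followed by (\ref{iso}), gives
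\begin{equation}
\frac{|T^{12}|^2}{x_2}+\frac{|T^{21}|^2}{x_1}+\kappa_Nx_1x_2\ge3\left(\kappa_N|T^{12}|^2|T^{21}|^2\right)^{1/3}\ge3w_{12}\,.
\end{equation}
Thus $V\ge-2\eta\kappa_Nx_1x_2$, which is (\ref{E5}). Equality requires $Z^3=Z^4=0$, equality in (\ref{iso}), and equality of the three terms on the left. By (\ref{values}) this leaves only (\ref{M5}). Conversely, (\ref{sector}) shows that (\ref{M5}) attains the bound.

Consider as an example $\psi=\mu\,{\rm diag}(1,1,-1,-1)$, $\mu>0$. With $\ell=0$ our conditions reduce to
\begin{equation}
m_1+m_2<2\mu<m_3+m_4\,.
\end{equation}
The SO(4)$\times$SO(4) invariant masses allowed by (\ref{sumrule}) are $m_1^2=m_2^2=m^2$ and $m_3^2=m_4^2=2\mu^2-m^2$. For $0\le m^2<\mu^2$ the ground state is the round sphere with
\begin{equation}\label{round}
x_1=x_2=x=\tfrac13\big(2\mu+\sqrt{4\mu^2-3m^2}\big)\,,\qquad V_{\rm min}=-2N(N-1)x^2(x-\mu)\,.
\end{equation}
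For $\mu^2<m^2\le2\mu^2$ the same holds after exchanging the two pairs and conjugating. Outside $0\leq m^2\leq2\mu^2$ the potential is unbounded below on diagonal matrices. Any non-zero invariant tidal field that keeps the system stable therefore selects a single M5-brane out of the degenerate supersymmetric vacua. For $0<m^2<\mu^2$, (\ref{heavy}) also holds with $h_j=\mu$ and small $\ell>0$. The result thus extends to an open set of diagonal fluxes and masses obeying (\ref{sumrule}), and this set does not depend on $N$.

\section{Non-abelian vacua in a general flux}

We now take an arbitrary flux $\psi\ne0$ with the isotropic back-reaction of \cite{LR}, $m^2=\frac14\Tr\psi^2$.

{\it For every $N$ the potential is non-negative. Its only zero is $Z=0$, unless $\psi$ is SU(4) equivalent to one of the two fluxes (\ref{two}). For $\psi=\mu\,{\rm diag}(1,1,1,-3)$ with $\mu>0$ the zeros are exactly
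\begin{equation}\label{zeros}
Z^a=\sqrt{3\mu/2}\;G^a\quad(a=1,2,3)\,,\qquad Z^4=0\,,
\end{equation}
with $G$ a solution of (\ref{alg}) for $d=3$. At these zeros the Hessian vanishes only along gauge directions.}

Throughout this section $(a,b,c)$ is a permutation of $(1,2,3)$. Write $\psi_b+\psi_c=2\mu_a$, so that $\psi_a+\psi_4=-2\mu_a$ and $\frac14\Tr\psi^2=\sum_a\mu_a^2$. Permutations of the $Z^A$ can change the signs of any two $\mu_a$, and conjugation changes all three. Using these and a rescaling we may assume that $\mu_a\ge0$ and $\sum_a\mu_a^2=1$. Then
\begin{equation}\label{Vmu}
V=V_6-4\sum_a\mu_a(w_{bc}-w_{a4})+\sum_A|Z^A|^2\,.
\end{equation}
In (\ref{master}) we choose
\begin{align}
g_{a;bc}&=-\mu_a^2\,,\qquad g_{a;b4}=-\tfrac12\left[\mu_c+\mu_b(\mu_a+\mu_b-\mu_c)\right],\nonumber\\
g_{4;ab}&=-1+\mu_c+\tfrac12(\mu_a+\mu_b)(\mu_a+\mu_b-\mu_c)\,,
\end{align}
which obeys (\ref{gsum}). For cyclic $(a,b,c)$ define
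\begin{align}
L_a&=Z^a-\mu_cT^{ab}-\mu_bT^{ac}+\tfrac12(1+\mu_a)T^{a4}\,,\nonumber\\
F_a&=\mu_a(T^{ab}-T^{ac})-\tfrac12(\mu_b-\mu_c)T^{a4}\,,\\
F'_a&=\mu_bT^{ab}-\mu_cT^{ac}-\tfrac12(\mu_b-\mu_c)T^{a4}\,.\nonumber
\end{align}
Define also $\phi_a=\frac12(3\mu_a-1)$, $H_{aa}=1-\phi_a^2$ and $H_{ab}=g_{4;ab}-\phi_a\phi_b$. Then
\begin{align}\label{SOS}
V={}&\sum_a\Big(|L_a|^2+|F_a|^2+|F'_a|^2+\left[\tfrac14(1-\mu_a)^2+\mu_b\mu_c\right]|T^{a4}|^2\Big)\nonumber\\
&+\Big|Z^4+\sum_a\phi_aT^{4a}\Big|^2+\sum_{i,j=1}^3H_{ij}\ip{T^{4i}}{T^{4j}}+2\sum(1+g_{A;BC})|K^{BC}_A|^2\,,
\end{align}
where the last sum runs as in (\ref{master}). This is checked by comparing coefficients. Each $|T^{AB}|^2$ has coefficient one, because $\sum\mu_a^2=1$, and each $\ip{T^{AB}}{T^{AC}}$ has coefficient $2g_{A;BC}$. The moment $w_{ab}$ receives $-2\mu_c$ from each of $|L_a|^2$ and $|L_b|^2$. The moment $w_{a4}$ receives $1+\mu_a+2\phi_a=4\mu_a$.

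It remains to show that $H\ge0$. This also gives $1+g\ge0$, since each $g_{A;BC}$ is then an entry of a non-negative matrix with unit diagonal. We have $H_{aa}=\frac34(1-\mu_a)(1+3\mu_a)\ge0$, so it suffices to prove that $4H_{ab}^2\le H_{aa}H_{bb}$ for each pair. Put
\begin{equation}
z=\mu_c\,,\qquad s=\mu_a+\mu_b-1\,,\qquad p=\mu_a\mu_b\,,\qquad r^2=s^2+z^2\,.
\end{equation}
Then $r^2=2(p-s)=2(1-\mu_a)(1-\mu_b)\le2$, and $0\le s+z\le1$. One finds
\begin{align}
X&\equiv4H_{ab}=s-5p+2(1-z)(s+z)=2z-2s-2z(s+z)-\tfrac52r^2\,,\\
\Pi&\equiv(1+3\mu_a)(1+3\mu_b)=4+3s+9p=4+12s+\tfrac92r^2=4+12p-\tfrac32r^2\,.
\end{align}
The inequality to be proved is $X^2\le\frac98r^2\Pi$. If $r=0$ then $X=0$. For $r>0$ it holds strictly, as we see in three cases.

(i) $X\ge0$. Using $z\le r$ and $-2s\le r^2$ we get $X\le r(2-\frac32r)$, and in particular $r\le\frac43$. Hence $X^2/r^2\le4-3r$, whereas $\Pi\ge4-2r>0$.

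(ii) $X<0$ and $s\ge0$. Here $-X\le2s+\frac52r^2$. Using $4z^2/r^2\ge2z^2$ and $s^2\le s$,
\[
\frac{X^2}{r^2}\le4-\frac{4z^2}{r^2}+10s+\frac{25}4r^2\le4+\frac{45}4s+5r^2<\frac92+\frac{27}2s+\frac{81}{16}r^2=\frac98\Pi\,.
\]

(iii) $X<0$ and $s<0$. Here $-X\le5p+|s|$, so
\[
X^2\le(p+|s|)(25p+|s|)=\tfrac12r^2(25p+|s|)\,.
\]
This is less than $\frac98r^2\Pi$ when $19p+31|s|<36$, which holds because $p\le\frac14$ and $|s|\le1$.

Thus $V\ge0$. Moreover $H$ is positive definite unless some $\mu_a$ equals one, which is the supersymmetric flux of \cite{GRVV}.

Excluding that case, $V=0$ implies $T^{4a}=0$ and then $Z^4=0$. Suppose that one $\mu_a$ vanishes, say $\mu_3$. The equations $L=F=F'=0$ for $a=1,2$ give $Z^1=Z^2=0$, and $L_3=0$ then gives $Z^3=0$. If no $\mu_a$ vanishes, they give
\begin{equation}
T^{ab}=T^{ac}=\frac{Z^a}{\mu_b+\mu_c}\,,\qquad(\mu_b-\mu_c)Z^a=0\,.
\end{equation}
If one $Z^a$ is non-zero, the first equation shows that all three are. The second then forces $\mu_1=\mu_2=\mu_3$. We also have $K^{bc}_a=0$, since $1+g_{a;bc}>0$. After restoring the scale these equations are (\ref{zeros}) and (\ref{alg}), and conversely they make (\ref{SOS}) vanish.

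A null vector of the Hessian of a sum of squares solves the linearized form of the same equations. By section 3 it is pure gauge. This completes the proof.

The flux alone therefore never lowers the energy of the M2-branes, and only the two fluxes (\ref{two}) bring them to the threshold of polarization. A deformation with the same pattern of fermion masses as the second one was studied holographically in \cite{KKLP}, in a frame where it is SU(4) invariant.

\section{Other non-abelian ground states}

Let us now add a tidal field to the second flux. The SU(3) invariant backgrounds allowed by (\ref{sumrule}) are
\begin{equation}\label{su3}
\psi=\mu\,{\rm diag}(1,1,1,-3)\,,\qquad m_1^2=m_2^2=m_3^2=m^2\,,\qquad m_4^2=12\mu^2-3m^2\,.
\end{equation}
We take $\mu>0$ and $0<m^2<3\mu^2$, and consider
\begin{equation}\label{CP2}
Z^a=\sqrt x\,G^a\,,\qquad Z^4=0\,,\qquad x=\mu+\sqrt{\mu^2-m^2/4}\,,
\end{equation}
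with $G$ a $d=3$ block $n\ge1$. Note that $\frac32\mu<x<2\mu$.

\subsection{Local stability}

{\it For every $n$ and every $N\ge(n+1)(n+2)/2$, the configuration (\ref{CP2}) is a local minimum, strict up to gauge transformations, with the negative energy}
\begin{equation}\label{E6}
V=-\tfrac23\,n(n+1)(n+2)\,x^2(2x-3\mu)\,.
\end{equation}

Since $V$ is even in $Z^4$, the fluctuations of $Z^4$ decouple at quadratic order. Choose $g_{4;ab}=0$ and $g_{a;b4}=-\frac12$ in (\ref{master}), and use $T^{ab}=xZ^a$. The terms quadratic in $Z^4$ are then at least
\begin{equation}
\sum_a\Big(|T^{4a}|^2+(4\mu-2x)w_{a4}\Big)+m_4^2|Z^4|^2\ge\left[m_4^2-3(2\mu-x)^2\right]|Z^4|^2\,.
\end{equation}
The last coefficient is positive, because $m_4^2>3\mu^2$.

For $Z^4=0$ write $K^{ab}_c=U^{ab}_c+\frac12(\delta^b_cM^a-\delta^a_cM^b)$ with $U$ traceless. Let the norms now include the sums over indices, so that $|K|^2=|U|^2+|M|^2$. Using $m^2=8\mu x-4x^2$,
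\begin{equation}\label{V3}
V=\tfrac23|U|^2+\tfrac13|M-2xZ|^2+\tfrac23(2x-3\mu)\left(\ip ZM-4x|Z|^2\right).
\end{equation}
With $P=\sum_aP_a$ and $Q=\sum_aQ_a$ we have $M^a=Z^aQ-PZ^a$, and the gradient of $\ip ZM=\Tr(Q^2-P^2)$ is $4M$. On (\ref{CP2}) we have $U=0$ and $M=2xZ$. So each term of (\ref{V3}) is stationary, and the energy is (\ref{E6}).

For a fluctuation $Y=\delta Z$ define the self-adjoint operator $\cD Y=\delta M-2xY$. The second order term of (\ref{V3}) is
\begin{equation}\label{hess}
\tfrac23|\delta U|^2+\tfrac13\ip Y{\cD(\cD+8x-12\mu)Y}\,.
\end{equation}
We claim that the negative eigenvalues of $\cD$ are at most $-2x$. Since $0<8x-12\mu<2x$, the claim implies that (\ref{hess}) is non-negative and vanishes only if $\delta U=\cD Y=0$. These are the linearized equations (\ref{alg}), whose solutions are pure gauge.

To prove the claim set $x=1$, so that $P=n$ and $Q=n+2$ on the block. Split $Y$ according to whether its rows and columns lie inside or outside the block. The operator $\cD$ preserves this splitting.

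If both lie outside, $\cD=-2$. If only the columns lie outside, $\cD=\cG\cG^\dagger-(n+2)$, with eigenvalues $0$ and $-(n+2)$. If only the rows lie outside, $(\cD Y)^a=nY^a-\sum_bY^b\bar G_bG^a$, with eigenvalues $0$ and $n$.

Inside the block, $(\cD Y)^a=G^a\delta Q-\delta P\,G^a$. Suppose that $\cD Y=\theta Y$ with $\theta<0$ and $Y\neq0$. Computing $\delta P$ and $\delta Q$ from this equation gives
\begin{equation}
\left(n+\tfrac\theta2\right)\delta P=\sum_aG^a\,\delta Q\,\bar G_a\,,\qquad\left(n+2-\tfrac\theta2\right)\delta Q=\sum_a\bar G_a\,\delta P\,G^a\,.
\end{equation}
It follows that $\delta P\ne0$ and that
\begin{equation}
\sum_{a,b}\cJ^a_b\,\delta P\,\cJ^b_a=\left(n+\tfrac\theta2\right)\left(n+2-\tfrac\theta2\right)\delta P\,.
\end{equation}
The matrices on $S^n$ decompose into the SU(3) representations $(l,l)$, $0\le l\le n$. The Casimir $\sum\cJ^a_b\cJ^b_a$ equals $n(n+2)$ on $S^n$ and $2l(l+2)$ on $(l,l)$. So the operator on the left has eigenvalues $n(n+2)-l(l+2)$. Hence $\theta=-2l\le-2$, as claimed.

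\subsection{The ground state near the threshold}

{\it Fix $N\ge3$. There is a neighbourhood of the background (\ref{su3}) with $m^2=3\mu^2$, in the space of all fluxes and hermitian mass matrices, with the following property. Whenever $V$ takes negative values, its ground states are exactly the configurations $Z=R_*G$. Here $G$ is a sum of $d=3$ blocks with the largest $\kappa$ compatible with $\sum\dim S^n\le N$, and $R_*$ is a local minimum of the function $\cV$ in (\ref{red}), independent of $G$.}

Taking $\ell=0$ in (\ref{ell}) gives $V_6\ge|T^{AB}|^2+|T^{BA}|^2$ for every pair. By (\ref{iso}), $|w_{AB}|\le\kappa_N^{1/3}(V_6/2)^{2/3}$. The sextic and flux terms together are therefore bounded below. Hence $V\to\infty$ as $Z\to\infty$, uniformly near the threshold background. Ground states thus exist, and as the background approaches the threshold they approach the zeros (\ref{zeros}).

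By sections 3 and 5 these zeros form finitely many gauge orbits, and the Hessian is positive on the normal space to each. For nearby backgrounds $V$ remains strictly convex on a small ball in each normal space. So there is at most one stationary orbit near each orbit of zeros.

We can exhibit it. At the threshold $\cV\geq0$, and its non-trivial zeros form a single compact U(3) orbit. Let $R_*$ minimize the perturbed $\cV$ in a small neighbourhood of this orbit. For small perturbations the minimum is interior. By section 3, $R_*G$ is a stationary point of $V$ for every sum of blocks $G$, and it lies near the corresponding orbit of zeros. Its energy is $\kappa\,\cV(R_*)$. If $V$ takes negative values then $\cV(R_*)<0$, and the largest $\kappa$ gives the minimum. This proves the statement.

If $N=(n+1)(n+2)/2$, then (\ref{kappa}) gives $\kappa\le nN/3$, with equality only for the single block $n$. Thus {\it for such $N$, and $m^2$ sufficiently close to $3\mu^2$ from below, the fuzzy $CP^2$ (\ref{CP2}) is the unique ground state}, with energy (\ref{E6}).

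Unlike the results of sections 4, 5 and 6.1, this neighbourhood may depend on $N$, and we have not estimated its size. It cannot cover the whole range of $m^2$. For $m<\mu$ the three-sphere in (\ref{round}) has negative energy of order $N^2$, while (\ref{E6}) is at most of order $N^{3/2}$. The $CP^2$ is then only metastable at large $N$.

\section{M-theory interpretation}

The results above are statements about matrices. We now give their brane interpretation, using the standard dictionary for dielectric configurations, which we do not derive.

In the round solutions, $\sum_aZ^a\bar Z_a=nx$ on the block, and the bilinears $Z^a\bar Z_b$ generate the fuzzy $CP^{d-1}$. This is the base of the Hopf fibration of a sphere $S^{2d-1}$ of radius $\sqrt{nx}$. The Hopf fibre plays the role of the Killing direction $\hat k$ of \cite{Lozano}.

For $d=2$ the configuration is a D4-brane on $S^2$, that is, an M5-brane wrapped on the fibre \cite{NPR}. Its dipole moment $w_{12}$ corresponds to the coupling $i_\Phi i_\Phi i_{\hat k}\hat{\tilde C}$. Inequality (\ref{iso}) says that at given $|T^{12}|$ and $|T^{21}|$ no configuration of $N$ M2-branes carries more of this moment than the single M5-brane.

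For $d=3$ the branes fill a $CP^2$ carrying the line bundle ${\cal O}(n)$, whose space of sections is $S^n$. In Type IIA this is a D6-brane, which lifts to a Kaluza-Klein monopole with Taub-NUT direction along the fibre. The configuration has a non-zero moment of the kind that appears in the coupling $(i_\Phi i_\Phi)^2i_{\hat k}\hat N^{(8)}$. Using (\ref{alg}) once and summing over all indices, we find
\begin{equation}
\sum\epsilon_{abc}\,\epsilon^{a'b'c'}\Tr\left(Z^a\bar Z_{a'}Z^b\bar Z_{b'}Z^c\bar Z_{c'}\right)=x\Tr(Q^2-P^2)=n(n+1)(n+2)\,x^3\,.
\end{equation}
At large $n$ this grows like the volume of the enclosed six-dimensional ball. It vanishes for any configuration with only two non-zero scalars. As with the fuzzy cosets of D-branes in \cite{TV}, the brane is held up by the lower rank flux, so no background $\hat N^{(8)}$ is needed.

With this identification, both expansions anticipated in \cite{Lozano} occur as classical ground states of M2-branes with all eight transverse coordinates. The flux and the tidal field determine which one takes place.

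\end{document}
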